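\documentclass[10pt,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\newcommand{\ve}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Second Post-Newtonian Dynamics, Radiation Damping and Binary Pulsar Test of Gravitational Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
For self-gravitating systems of moving bodies, the effective field equation of gravitational quantum field theory (GQFT) has so far been solved to the first post-Newtonian (1PN) order. In this work all sixteen components of the gravigauge field are kept, and the dynamics of non-spinning compact bodies is derived to 2PN order without expanding in the couplings. We obtain the many-body metric and Lagrangian, the two-body Hamiltonian and periastron advance, and the leading energy loss by radiation. All of them depend on the single coupling $\gamma_W=\gamma_G(\alpha_G-\alpha_W/2)$, and there is no dipole radiation. The results hold equally for generic new general relativity. Their 1PN limit is $\gamma=1/(1-\gamma_W)$ and $\beta=(3+\gamma)/4$, which corrects the $\beta$ behind the earlier post-Newtonian bound on GQFT. The orbital decay of the Double Pulsar gives the strong-field constraint $\gamma_W=(3.6\pm6.2)\times10^{-5}$. Together with the Cassini experiment it gives $\gamma_W=(2.3\pm2.2)\times10^{-5}$.
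\end{abstract}

\maketitle

\section{Introduction}

General relativity (GR) is tested most precisely in the Solar system and in binary pulsars. Solar system experiments measure the first post-Newtonian (1PN) field of weakly gravitating bodies, and the parameterized post-Newtonian (PPN) formalism is enough to compare a theory with them \cite{Will}. Binary pulsars ask more of a theory. Their members are neutron stars and their orbits decay by radiation. In the Double Pulsar the periastron advance is measured so well that its 2PN part must be included \cite{Kramer}.

Gravitational quantum field theory (GQFT) \cite{Wu16,Wu23} describes gravity by a gravigauge field $\chi^a_\mu$ associated with the spin gauge symmetry of fermions. Its effective field equation extends Einstein's by terms with three couplings $\gamma_G$, $\alpha_G$ and $\alpha_W$. Gao et al.\ \cite{Gao24} solved the linearized equation and bounded $\gamma_W=\gamma_G(\alpha_G-\alpha_W/2)$ with the Cassini time delay. Chen, Xu and Wu \cite{CXW} went on to the 1PN metric of pressureless matter, and quoted $\gamma_W=(2.4\pm30)\times10^{-6}$ from their expression for the PPN parameter $\beta$. Later work has treated frame dragging \cite{GaoNi}, the waves of the linearized theory \cite{GHW} and their detection \cite{XTW}.

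The effective action of GQFT belongs to the teleparallel family called new general relativity (NGR), so the NGR literature is also relevant. Hayashi and Shirafuji \cite{HS} found the exact static spherical field, and Vandeev et al.\ \cite{Vandeev} recently compared its geodesics with the classical tests. Ualikhanova and Hohmann \cite{UH} computed all PPN parameters. Radiation has been studied for a subfamily with the waveform of GR \cite{SK}, and for prescribed sources in a wider family \cite{Nashed}. To our knowledge, neither the 2PN dynamics of comparable masses nor the orbital decay of a binary has been derived for $\gamma_W\neq0$. Ref.~\cite{Vandeev} lists binary pulsars among the tests still to be made.

In this work we derive both. The main results are the many-body 2PN Lagrangian (\ref{L2PN}), its two-body form (\ref{L2body}), the periastron advance (\ref{periastron}) and the radiated power (\ref{flux}). They are exact in $\gamma_W$. We then use them to test GQFT with the Double Pulsar.

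\section{2PN solution of GQFT}

\subsection{Field equation}

We take $c=1$, the signature $(-,+,+,+)$, and the sign of curvature for which a sphere has $R>0$. The gravigauge field has inverse $\hat\chi_a^\mu$ and determinant $\chi$, and the metric is $\chi_{\mu\nu}=\eta_{ab}\chi^a_\mu\chi^b_\nu$. We write $F_{abc}$ for the frame components of $F^a_{\mu\nu}=\p_\mu\chi^a_\nu-\p_\nu\chi^a_\mu$. The model is defined by
\begin{equation}
\mathcal S=\frac1{16\pi G}\int d^4x\,\chi\Big[R-\frac{\gamma_G}2\big(\alpha_GF_{abc}F^{abc}-\alpha_WF_{abc}F^{cba}\big)\Big]+\mathcal S_m .
\label{action0}
\end{equation}
This is the gravigauge sector of Ref.~\cite{Wu23} with the spin gauge field set to zero. The effective equation of Ref.~\cite{CXW} is the symmetric part of its Euler--Lagrange equation. We also impose the antisymmetric part.

Let $\cT_a=\nabla_\mu\hat\chi_a^\mu=-F^b{}_{ba}$, and let $\simeq$ denote equality up to a divergence. The identities
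\[
R\simeq-\tfrac14F_{abc}F^{abc}-\tfrac12F_{abc}F^{cba}+\cT_a\cT^a,\qquad
3F_{[abc]}F^{[abc]}=F_{abc}F^{abc}-2F_{abc}F^{cba}
\]
bring the action to the form
\begin{equation}
\mathcal S=\frac1{8\pi gG_N}\int d^4x\,\chi\big[R-\lambda\,\cT_a\cT^a-\lambda'F_{[abc]}F^{[abc]}\big]+\mathcal S_m .
\label{action}
\end{equation}
The constants here and below are
\begin{gather}
\gamma=\frac1{1-\gamma_W},\qquad g=\gamma+1,\qquad \ve=\gamma-1,\qquad \kappa=\frac{g(2\gamma-1)}2,\qquad n_3=\frac{g(4\gamma-1)}{24},\nonumber\\
\lambda=\frac{\gamma_W}{1+\gamma_W}=\frac{\ve}{2\gamma-1},\qquad
\lambda'=\frac{3\gamma_G(\alpha_G+\alpha_W/2)}{4(1+\gamma_W)},\qquad
G_N=\frac{2G}{g(1+\gamma_W)} .
\end{gather}
The constant $G_N$ will be the measured Newton constant. It agrees with Refs.~\cite{Gao24,CXW}, and we set $G_N=1$. We assume the generic case $0<|\gamma_W|<1$, $\lambda'\ne0$.

The sources are spherical, non-spinning bodies, invariant under parity and time reversal. Following the effective field theory method \cite{GoRo}, we describe each by a worldline action expanded in derivatives. This action must be invariant under coordinate changes and under constant Lorentz transformations of the index $a$.

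Without derivatives the only invariant is the proper time. The mass is therefore constant, and the sensitivities of scalar-tensor gravity have no analogue. With one derivative the only scalars are $\cT_a\dot x^a$ and $\epsilon^{abcd}F_{abc}\dot x_d$, where $\dot x^a$ is the four-velocity. Both are odd under reversal of the worldline and are excluded.

With two derivatives the coefficients are at most of order $R_b^3$ for a body of radius $R_b$. Terms quadratic in $F$ then contribute $R_b^3m^2/r^4$ at a distance $r$ from a mass $m$. By spherical symmetry, terms linear in $\p F$ reduce to the Laplacian of the external potential, which vanishes, plus terms of that same size. For compact bodies, $R_b\sim m$, these are 3PN effects. Thus
\begin{equation}
\mathcal S_m=-\sum_Am_A\int d\tau_A
\label{Sm}
\end{equation}
suffices, with pressure, internal energy and self-gravity included in $m_A$. This is consistent with the known equality of energy and gravitational mass in NGR \cite{SN}. Divergences are treated by dimensional regularization. No poles occur in the integrals below, so self-fields are dropped and integrals are defined by analytic continuation.

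\subsection{PN expansions}

A quantity has order $n$ if it is $\mathcal O(v^n)$. A mass has order 2, and a time derivative adds 1. The Newtonian, 1PN and 2PN Lagrangians have orders 4, 6 and 8. We write
\begin{equation}
\chi_{\mu\nu}dx^\mu dx^\nu=-N^2dt^2+\psi^2(\ee^h)_{ij}(dx^i+B_idt)(dx^j+B_jdt),\qquad N=\ee^{-\Phi},\quad\psi=\ee^{\sigma}.
\end{equation}
The gravigauge field differs from the frame $\bar e_0=N^{-1}(\p_t-B_i\p_i)$, $\bar e_i=\psi^{-1}(\ee^{-h/2})_{ij}\p_j$ by a boost $u_i$ and a rotation $\theta_{ij}=-\theta_{ji}$:
\begin{equation}
\hat\chi_0=(1+\tfrac12u^2)\bar e_0+u_i\bar e_i+\dots,\qquad
\hat\chi_i=(\delta_{ij}+\theta_{ij}+\tfrac12u_iu_j)\bar e_j+u_i\bar e_0+\dots
\end{equation}
We fix the coordinates by making $h_{ij}$ transverse and traceless (TT) and by setting $\nabla\cdot\vec B=2g\dot\Phi$. Both conditions are reached by solving Poisson equations order by order.

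The fields $\Phi$ and $\sigma$ start at order 2, and $B_i$ and $u_i$ at order 3. The fields $h_{ij}$, $\theta_{ij}$ and $S\equiv\sigma-\gamma\Phi$ start at order 4. Indeed, Eqs.~(\ref{Lrot}) and (\ref{Lstat2}) below show that at lowest order they have nondegenerate quadratic actions and no sources.

Put $w=2\sigma-\Phi$ and $k=3\dot\sigma-3\vec B\cdot\nabla\sigma-\nabla\cdot\vec B$. Since $\chi=N\psi^3$, we have $\nabla_\mu\bar e_0^\mu=k/N$, and
\begin{align}
\cT_0&=k/N+\psi^{-1}(\nabla\cdot\vec u+\vec u\cdot\nabla w)+\mathcal O(v^7),\nonumber\\
\cT_i&=\psi^{-1}\big[\p_iw+\p_j\theta_{ij}+(\theta_{ij}-\tfrac12h_{ij})\p_jw\big]
+N^{-1}(\dot u_i+ku_i-B_j\p_ju_i)+\tfrac12\p_j(u_iu_j)+\mathcal O(v^8),\nonumber\\
F_{[0ij]}&\propto\p_{[i}(2u-B)_{j]}+\mathcal O(v^5),\qquad
F_{[ijk]}\propto\p_{[i}\theta_{jk]}+\mathcal O(v^6).
\end{align}
With the 3+1 decomposition of $R$, the field Lagrangian through order 8 is $(8\pi g)^{-1}\int d^3x\,(\cL_{\rm stat}+\cL_{\rm kin}+\cL_{\rm rot})$, where
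\begin{align}
\cL_{\rm stat}&=\ee^{\sigma-\Phi}(\delta_{ij}-h_{ij})\big[2\p_i\sigma\p_j\sigma-4\p_i\sigma\p_j\Phi-\lambda\p_iw\p_jw\big]-\tfrac14(\p_lh_{ij})^2,\\
\cL_{\rm kin}&=\frac{\psi^3}N\big[\Sigma_{ij}\Sigma_{ij}-\tfrac23k^2\big]+\lambda N\psi^3\cT_0^2
-2\lambda\psi^2\p_iw\big[\dot u_i+ku_i-B_j\p_ju_i+\tfrac12\p_j(u_iu_j)\big],\label{Lkin}\\
\cL_{\rm rot}&=-\lambda(\dot u_i+\p_j\theta_{ij})^2-\lambda'\chi F_{[abc]}F^{[abc]}.\label{Lrot}
\end{align}
Here $\Sigma_{ij}$ is the trace-free part of $\p_{(i}B_{j)}$. Two terms have been dropped. The first, $\dot h_{ij}\Sigma_{ij}$, integrates to zero because $h_{ij}$ is TT. The second is $\ee^{\sigma-\Phi}\p_iw\,\p_j\theta_{ij}\simeq-\theta_{ij}\p_iw\,\p_j\ee^{\sigma-\Phi}$. It vanishes through order 8 because $w$ and $\sigma-\Phi$ are both proportional to $\Phi$ at leading order.

Completing the square gives
\begin{equation}
\cL_{\rm stat}/g=\ee^{S+\ve\Phi}\big[-(\nabla\Phi)^2+(\nabla S)^2/\kappa\big]+h_{ij}\p_i\Phi\p_j\Phi-(\p_lh_{ij})^2/4g .
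\label{Lstat2}
\end{equation}
The self-interaction in the first term can be removed, as it is by the Brill--Lindquist variables of GR \cite{BL}. Define $\varphi$, of order 2, and $s$, of order 4, by
\begin{equation}
\Phi=\varphi-\tfrac14\ve\varphi^2-\tfrac12s\varphi+\tfrac1{12}(\ve^2+\kappa)\varphi^3,\qquad S=s-\tfrac14\kappa\varphi^2 .
\label{redef}
\end{equation}
Then $\ee^{S+\ve\Phi}=1+\ve\varphi+s+\frac14(\ve^2-\kappa)\varphi^2+\dots$. Both $\ee^{S+\ve\Phi}(\nabla\Phi)^2$ and $(\nabla S)^2/\kappa$ acquire the extra terms $\frac14\kappa\varphi^2(\nabla\varphi)^2-\varphi\nabla\varphi\cdot\nabla s$, and these cancel. Through order 8 the first term of (\ref{Lstat2}) is therefore just $-(\nabla\varphi)^2+(\nabla s)^2/\kappa$.

The matter Lagrangian is
\begin{equation}
L_m=\sum_Am_A\Big[-N+\frac{\psi^2}{2N}\big(|\vec v+\vec B|^2+h_{ij}v_iv_j\big)+\frac{\psi^4}{8N^3}|\vec v+\vec B|^4+\frac{v^6}{16}\Big]_A ,
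\label{Lm}
\end{equation}
where, to the required orders,
\begin{equation}
N=1-\varphi+\tfrac14g\varphi^2+\tfrac12s\varphi-n_3\varphi^3,\qquad
\frac{\psi^2}N=1+(2\gamma+1)\varphi+2s+g^2\varphi^2,\qquad
\frac{\psi^4}{N^3}=1+(4\gamma+3)\varphi .
\label{Npsi}
\end{equation}

\subsection{2PN metric solution and Lagrangian}

We solve for the fields and substitute them into the action, which gives the Fokker Lagrangian of the bodies \cite{DS85,DEF}. Let $r_A=|\vec x-\vec x_A|$, $\delta_A=\delta^3(\vec x-\vec x_A)$, $\rho=\sum m_A\delta_A$, and
\[
U=\sum_A\frac{m_A}{r_A},\qquad \vec V=\sum_A\frac{m_A\vec v_A}{r_A},\qquad X=\sum_Am_Ar_A .
\]
For arbitrary trajectories these obey $\nabla\cdot\vec V=-\dot U$ and $\nabla^2X=2U$.

At order 4 the solution is $\varphi=U$, and $L_{\rm N}=\frac12\sum m_A(v^2+U)_A$.

At order 6, with $k=3\dot\sigma-\nabla\cdot\vec B$,
\begin{equation}
\cL_{\rm kin}\simeq\tfrac12(\nabla\times\vec B)^2+\tfrac23(\nabla\cdot\vec B)^2-\tfrac23k^2+\lambda(k+\nabla\cdot\vec u)^2-2\lambda\dot w\,\nabla\cdot\vec u .
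\label{kin6}
\end{equation}
To this we add the matter term $8\pi g\rho\,\vec v\cdot\vec B$, and $\cL_{\rm rot}$, which is proportional to $\lambda'|\nabla\times(2\vec u-\vec B)|^2$. Varying $\vec u$ gives $\nabla\times(2\vec u-\vec B)=0$ and $k+\nabla\cdot\vec u=\dot w$. The transverse part of $\vec B$ obeys $\nabla^2\vec B^T=8\pi g(\rho\vec v)^T$. With the gauge condition we obtain
\begin{equation}
\vec B=-2g\vec V,\qquad\vec u=-g\vec V,\qquad k=(\gamma-2)\dot U,\qquad\cT_0=(2\gamma-1)\dot U .
\label{sol3}
\end{equation}
The variation with respect to $\nabla\cdot\vec B$ is $4\dot\sigma-2\lambda\dot w-2g\dot U$, which vanishes identically. On this solution (\ref{kin6}) equals $2g^2(\p_iV_j)^2+g\dot U^2$, and so
\begin{equation}
L_{\rm 1PN}=\sum_Am_A\Big[\frac{v^4}8+\Big(\gamma+\frac12\Big)Uv^2-\frac g4U^2-g\,\vec v\cdot\vec V\Big]_A+\frac1{8\pi}\int d^3x\,\dot U^2 .
\label{L1PN}
\end{equation}

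At order 8 write $\varphi=U+\varphi_4$. The order-6 part of $\varphi$ and the order-5 parts of $\vec B$ and $\vec u$ multiply equations that are already solved, so they drop out. The rotation appears only in $\cL_{\rm rot}$, where it obeys $\p_{[i}\theta_{jk]}=0$ and $\p_j\theta_{ij}=-\dot u^T_i$. What remains is the longitudinal part of $\vec u$,
\begin{equation}
\cL_{\rm rot}=-\lambda(\dot{\vec u}^L)^2=-\tfrac14\lambda g^2(\nabla\ddot X)^2 .
\label{rot8}
\end{equation}
The coupling $\lambda'$ has thus disappeared from the 2PN problem.

The order-4 parts of $\sigma$ and $w$ change (\ref{kin6}) by
\begin{equation}
2g\dot U\,\p_t(\delta\sigma-\lambda\,\delta w)=2g\dot U\,\p_t\Big[\varphi_4+\frac s{2\gamma-1}-\frac{3\gamma-1}8U^2\Big].
\label{shift}
\end{equation}
Hence the terms of the Lagrangian that contain $\varphi_4$, $s$ and $h_{ij}$ are
\begin{equation}
\int d^3x\Big[-\frac{(\nabla\varphi_4)^2}{8\pi}+J_\varphi\varphi_4+\frac{(\nabla s)^2}{8\pi\kappa}+J_ss-\frac{(\p_lh_{ij})^2}{32\pi g}+\frac12h_{ij}t_{ij}\Big],
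\label{quad}
\end{equation}
with
\begin{gather*}
J_\varphi=\sum_Am_A\mu_A\delta_A-\frac{\ddot U}{4\pi},\qquad
J_s=\sum_Am_A\vartheta_A\delta_A-\frac{\ddot U}{4\pi(2\gamma-1)},\qquad
t_{ij}=\rho v_iv_j+\frac{\p_iU\p_jU}{4\pi},\\
\mu_A=(\gamma+\tfrac12)v_A^2-\tfrac12gU(\vec x_A),\qquad\vartheta_A=v_A^2-\tfrac12U(\vec x_A).
\end{gather*}
The solutions are
\begin{equation}
\varphi_4=\sum_A\frac{m_A\mu_A}{r_A}+\frac{\ddot X}2,\qquad
s=-\kappa\sum_A\frac{m_A\vartheta_A}{r_A}-\frac g4\ddot X,\qquad
\nabla^2h_{ij}=-8\pi g\,t_{ij}^{TT}.
\end{equation}
They give every component of the metric through order 4, which is what the 2PN propagation of light requires:
\begin{align}
\chi_{00}&=-1+2U-\tfrac12(3+\gamma)U^2+2\varphi_4+\mathcal O(v^6),\nonumber\\
\chi_{0i}&=-2(1+\gamma)V_i+\mathcal O(v^5),\label{metric}\\
\chi_{ij}&=\big[1+2\gamma U+\tfrac14(4\gamma^2+\gamma+1)U^2+2\gamma\varphi_4+2s\big]\delta_{ij}+h_{ij}+\mathcal O(v^6).\nonumber
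\end{align}
The 1PN part has the standard PPN form \cite{Will}, with
\begin{equation}
\gamma=\frac1{1-\gamma_W},\qquad\beta=\frac{3+\gamma}4=1+\frac{\gamma_W}{4(1-\gamma_W)} .
\label{PPN}
\end{equation}
This is the result of Ref.~\cite{UH}, with $2F_{,1}+F_{,2}=1+\gamma_W$ and $F_{,3}=-1$ in its notation. It differs from Ref.~\cite{CXW}, where $\beta=1+\frac56\gamma_W+\dots$. The additional parameters $\sigma_1$ and $\sigma_2$ of that reference do not appear.

It remains to evaluate the cubic terms of $\cL_{\rm kin}$ on (\ref{sol3}). They involve four integrals,
\[
C_1=\int U\,\p_jV_i\,\p_jV_i,\qquad C_2=\int U\,\p_jV_i\,\p_iV_j,\qquad C_3=\int U\dot U^2,\qquad C_4=\int\dot U\,\vec V\cdot\nabla U .
\]
Integration by parts in space and time gives $\int U\nabla U\cdot\dot{\vec V}\simeq-C_3$ and $\int\p_iU\,V_j\p_jV_i\simeq C_3-C_2-C_4$. Apart from the terms in (\ref{shift}), the order-5 part of $k$ is $6\gamma g\,\vec V\cdot\nabla U$, and that of $\cT_0$ is $-(\gamma^2+2)U\dot U+g(4\gamma+1)\vec V\cdot\nabla U$. The three terms of (\ref{Lkin}) and the last term of (\ref{shift}) then contribute, in this order,
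\begin{gather*}
(1+3\gamma)\big[2g^2(C_1+C_2)-(2\gamma^2+4)C_3\big]-8\gamma g(\gamma-2)C_4,\\
\ve(4\gamma^2-5\gamma-3)C_3+2\ve g(4\gamma+1)C_4,\\
\ve g\big[3\ve C_4-4\gamma C_3+3g(C_3-C_2-C_4)\big],\\
-\tfrac12g(3\gamma-1)C_3 .
\end{gather*}
Their sum, divided by $8\pi g$, is
\begin{equation}
L_{\rm cub}=\frac g{8\pi}\Big[2(1+3\gamma)C_1+(3\gamma+5)C_2-\Big(3\gamma+\frac72\Big)C_3+4C_4\Big].
\end{equation}

On its solution, (\ref{quad}) equals half of its source terms. The integral $\int(\nabla\ddot X)^2$ arises from $\varphi_4$, from $s$ and from (\ref{rot8}), with total coefficient
\[
\frac1{32\pi}-\frac g{64\pi(2\gamma-1)}-\frac{\lambda g}{32\pi}=\frac{1-\gamma}{64\pi}.
\]
It is evaluated with $\int d^3x\,r_A/r_{A'}=-\pi r_{AA'}^3/3$, where $r_{AA'}=|\vec x_A-\vec x_{A'}|$. Let $D_A$ be the time derivative acting on $\vec x_A$ alone. Adding the remaining terms of (\ref{Lm}), we obtain the 2PN Lagrangian for any number of bodies:
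\begin{align}
L_{\rm 2PN}={}&\sum_Am_A\Big[\frac{v^6}{16}+\frac{4\gamma+3}8Uv^4+\frac{g^2}2U^2v^2+n_3U^3+2g^2V^2-g\big(v^2+(4\gamma+2)U\big)\vec v\cdot\vec V\Big]_A\nonumber\\
&+\sum_Am_A\Big[\Big(\frac\gamma4v^2-\frac g8U\Big)\ddot X\Big]_A
+\frac12\sum_{A\neq A'}\frac{m_Am_{A'}}{r_{AA'}}(\mu_A\mu_{A'}-\kappa\vartheta_A\vartheta_{A'})\nonumber\\
&+\frac{1-\gamma}{96}\sum_{A\ne A'}m_Am_{A'}D_A^2D_{A'}^2r_{AA'}^3+L_{\rm cub}+L_{TT},\qquad
L_{TT}=\frac14\int d^3x\,h_{ij}t_{ij}.
\label{L2PN}
\end{align}
The term $L_{TT}$ is $g/2$ times the corresponding term of GR in ADM coordinates \cite{DS85}.

\subsection{Two-body dynamics}

For two bodies let $\vec x_1-\vec x_2=r\vec n$ and $U_A=m_A/r_A$, and write $(ab)=\vec a\cdot\vec b$. Inverting the Laplacian on powers of $r_1$ gives
\begin{equation}
\int U_2\,\p_iU_1\p_jU_1=\frac{\pi m_1^2m_2}{r^2}(n_in_j-\delta_{ij}),\qquad
\int U_1\,\p_iU_1\p_jU_2=\frac{2\pi m_1^2m_2}{r^2}(\delta_{ij}-2n_in_j).
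\label{ints}
\end{equation}
The coefficients of $\pi m_1^2m_2/r^2$ in the four cubic integrals are therefore
\begin{gather*}
C_1:\ 4(v_1v_2)-2v_1^2,\qquad
C_2,\ C_3:\ (nv_1)^2-v_1^2+4(v_1v_2)-8(nv_1)(nv_2),\\
C_4:\ 4(nv_1)^2-2v_1^2-(v_1v_2)+3(nv_1)(nv_2).
\end{gather*}

With $\vec n_1=(\vec x-\vec x_1)/r_1$, the TT field sourced by $m_1v_1^iv_1^j\delta_1$ is
\[
h^{(1)}_{ij}=\frac{gm_1}{8r_1}\Big\{\big[v_1^2-5(n_1v_1)^2\big]\delta_{ij}+2v_1^iv_1^j+\big[3(n_1v_1)^2-5v_1^2\big]n_1^in_1^j+12(n_1v_1)n_1^{(i}v_1^{j)}\Big\}.
\]
It contributes $\frac12m_2v_2^iv_2^jh^{(1)}_{ij}(\vec x_2)$ to $L_{TT}$. By the first formula in (\ref{ints}), it also contributes
\[
\frac1{4\pi}\int h^{(1)}_{ij}\p_iU_1\p_jU_2=-\frac1{4\pi}\int U_2h^{(1)}_{ij}\p_i\p_jU_1=\frac{3g}8\,\frac{m_1^2m_2}{r^2}\big[v_1^2-3(nv_1)^2\big].
\]
The spherical sources $\p_iU_A\p_jU_A$ have no TT part. The last piece of $L_{TT}$ is quadratic in $\p_{(i}U_1\p_{j)}U_2$. In GR it equals $m_1^2m_2^2/2r^3$ \cite{DS85}, so here it equals $g\,m_1^2m_2^2/4r^3$.

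The other ingredients are
\begin{align*}
\ddot X(\vec x_1)&=m_2\big[v_2^2-(nv_2)^2\big]/r-m_2(na_2),\\
D_1^2D_2^2r^3&=\frac3r\big[v_1^2v_2^2+2(v_1v_2)^2-v_1^2(nv_2)^2-v_2^2(nv_1)^2-4(v_1v_2)(nv_1)(nv_2)+3(nv_1)^2(nv_2)^2\big]\\
&\quad-\frac{3m_1}{r^2}\big[v_1^2+(nv_1)^2\big]-\frac{3m_2}{r^2}\big[v_2^2+(nv_2)^2\big]+\frac{6m_1m_2}{r^3}.
\end{align*}
In the second formula the accelerations have been replaced by their Newtonian values, and we do the same with $\vec a_2$ in the first. Inside a 2PN term this is a contact transformation \cite{DS85}, which does not change the orbital frequencies at given energy and angular momentum.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Term of Eq.~(\ref{L2PN})&$v_1^2$&$(v_1v_2)$&$v_2^2$&$(nv_1)^2$&$m_1^2m_2^2/r^3$\\ \hline
first line&$2g^2$&$-2g(2\gamma+1)$&$g^2/2$&0&0\\
$\ddot X$&$-\gamma/4-g/8$&0&0&$g/8$&$g/4$\\
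$\mu\mu-\kappa\vartheta\vartheta$&$-g/2$&0&0&0&$3g/8$\\
$D^2D^2r^3$&$\ve/16$&0&0&$\ve/16$&$-\ve/8$\\
$L_{\rm cub}$&$-g(24\gamma+27)/16$&$g(12\gamma+5)/4$&0&$35g/16$&0\\
$L_{TT}$&$3g/8$&0&0&$-9g/8$&$g/4$\\ \hline
\end{tabular}
\caption{Nonlinear contributions to the two-body Lagrangian. The four velocity columns multiply $m_1^2m_2/r^2$.}
\label{tab:terms}
\end{table}

Collecting the nonlinear terms as in Table~\ref{tab:terms}, we find
\begin{align}
L_{\rm 2PN}={}&\frac{m_1v_1^6}{16}+\frac{m_1m_2}r\Big[\frac{4\gamma+3}8\big(v_1^4-v_1^2(nv_2)^2\big)-g\,v_1^2(v_1v_2)+\frac{8\gamma+7}{16}v_1^2v_2^2+\frac{(v_1v_2)^2}8\nonumber\\
&\hspace{3.2cm}+\frac{2\gamma+1}4(v_1v_2)(nv_1)(nv_2)+\frac3{16}(nv_1)^2(nv_2)^2\Big]\nonumber\\
&+\frac{m_1^2m_2}{r^2}\Big[\frac{\gamma(4\gamma+3)}8v_1^2-\frac{g(4\gamma+3)}4(v_1v_2)+\frac{g^2}2v_2^2+\frac{10\gamma+9}8(nv_1)^2\Big]\nonumber\\
&+n_3\frac{m_1^3m_2}{r^3}+\frac{3\gamma+4}8\,\frac{m_1^2m_2^2}{r^3}+(1\leftrightarrow2).
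\label{L2body}
\end{align}

The 2PN Hamiltonian is $-L_{\rm 2PN}+\sum_A(\p L_{\rm 1PN}/\p\vec v_A)^2/2m_A$, evaluated at $\vec v_A=\vec p_A/m_A$. Let $M=m_1+m_2$ and $\nu=m_1m_2/M^2$, and set $\vec p_1=-\vec p_2=M\nu\vec p$. With $r$ in units of $M$ and the Hamiltonian in units of $M\nu$, we have $H=p^2/2-1/r+H_1+H_2$, where
\begin{align}
H_1={}&-\frac{1-3\nu}8p^4-\frac{(2g-1+\nu)p^2+\nu p_r^2}{2r}+\frac g{4r^2},\nonumber\\
H_2={}&\frac{1-5\nu+5\nu^2}{16}p^6+\frac{[4g-3+(10-16g)\nu-3\nu^2]p^4+2\nu(1-\nu)p^2p_r^2-3\nu^2p_r^4}{8r}\nonumber\\
&+\frac{[4(3g-1)(g-1)+(23g-8)\nu]p^2+(6g-4)\nu p_r^2}{8r^2}-\frac{4n_3(1-2\nu)+(3g+1)\nu}{4r^3}.
\label{H}
\end{align}

Put $p^2=p_r^2+j^2/r^2$ and solve $H=E$ by iteration. In terms of the effective energy $\mathcal E=1+E+\nu E^2/2$ of Ref.~\cite{BD}, the result to 2PN order is $p_r^2=\mathcal A+2\mathcal B/r+\mathcal C/r^2+\sum_{l=1}^3\mathcal D_l/r^{l+2}$, with
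\begin{gather*}
\mathcal A=\frac{\mathcal E^2-1}{(1+\nu E)^2},\qquad\mathcal B=\frac{g\mathcal E^2-\gamma}{1+\nu E},\qquad
\mathcal C=-j^2+\tfrac72g-1+\nu+\big(2g^2+\tfrac72g-\gamma\nu\big)E,\\
\mathcal D_1=-\nu(1+\nu E)j^2+g^2+2g+2n_3+\tfrac12\nu(3g+1-8n_3)+2\nu^2,\\
\mathcal D_2=-\nu(\tfrac12g+3\nu)j^2,\qquad\mathcal D_3=\tfrac34\nu^2j^4 .
\end{gather*}
The radial action $\mathcal I_r=\oint p_r\,dr/2\pi$ is given by the residue formula \cite{DS88}
\[
\mathcal I_r=\frac{\mathcal B}{\sqrt{-\mathcal A}}-\sqrt{-\mathcal C}\Big\{1-\frac{\mathcal B}{2\mathcal C^2}\Big[\mathcal D_1-\frac{3\mathcal D_2\mathcal B}{2\mathcal C}+\frac{15\mathcal D_1^2\mathcal B}{8\mathcal C^2}+\frac{5\mathcal D_3\mathcal B^2}{2\mathcal C^2}\Big]-\frac{\mathcal A}{4\mathcal C^2}\Big[\mathcal D_2-\frac{3\mathcal D_1^2}{4\mathcal C}-\frac{3\mathcal D_3\mathcal B}{\mathcal C}\Big]\Big\}.
\]
The radial action and the periastron advance per orbit, $\Delta\omega=-2\pi(\p\mathcal I_r/\p j+1)$, are then
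\begin{equation}
\mathcal I_r=\frac{g\mathcal E^2-\gamma}{\sqrt{1-\mathcal E^2}}-j+\frac{i_1+i_2E}j+\frac{i_3}{j^3},\qquad
\frac{\Delta\omega}{2\pi}=\frac{i_1+i_2E}{j^2}+\frac{3i_3}{j^4},
\label{periastron}
\end{equation}
where
\begin{equation}
i_1=\frac{7\gamma+5}4,\qquad i_2=\frac{(\gamma+1)(4\gamma+11)}4-\nu i_1,\qquad
i_3=\frac{211\gamma^2+414\gamma+215}{96}-\nu\,\frac{8\gamma^2+39\gamma+13}{24}.
\end{equation}

These results can be checked in three independent ways.

(i) For $\gamma=1$, $H_2$ differs from the ADM Hamiltonian of GR by the derivative of $\nu p_r(2/r-p^2)/4$ along the Kepler flow. The two are therefore canonically equivalent. Accordingly $i_1=3$, $i_2=\frac{15}2-3\nu$ and $i_3=\frac{35}4-\frac52\nu$, as in Ref.~\cite{DS88}.

(ii) For one body at rest, $\varphi=m/r$ and $s=0$. The exact solution of Ref.~\cite{HS} is
\[
N=\Big(1-\frac m{q_1r}\Big)^{q_1/2}\Big(1+\frac m{q_2r}\Big)^{-q_2/2},\qquad N\psi=\Big(1-\frac m{q_1r}\Big)\Big(1+\frac m{q_2r}\Big),
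\]
with $1/q_2-1/q_1=\ve$ and $1/(q_1q_2)=(5\gamma-3)/8$. Its expansion reproduces (\ref{redef}).

(iii) Lorentz invariance tests the velocity-dependent terms for every $\gamma$. Boosting the static field gives, for a test body $m_2$ and constant $\vec v_1$,
\[
L_{\rm boost}=-m_2\Big[\psi^2(1-v_2^2)-(\psi^2-N^2)\frac{(1-(v_1v_2))^2}{1-v_1^2}\Big]^{1/2},\qquad
\varphi=\frac{m_1}r\Big[1+\frac{(nv_1)^2}{1-v_1^2}\Big]^{-1/2}.
\]
The part of our Lagrangian linear in $m_2$ equals $L_{\rm boost}+m_1m_2\,dZ/dt$, apart from the rest mass, where $\vec a_2$ takes its Newtonian value and
\[
Z=-\frac{(nv_1)}2-\frac{4\gamma+5}8v_1^2(nv_1)+\frac{4\gamma+3}8\big[2(v_1v_2)(nv_1)-v_1^2(nv_2)\big]+\frac{(nv_1)^2}8\big[(nv_1)+(nv_2)\big].
\]

The 2PN dynamics is not that of a scalar-tensor theory in other variables. For one static body, the coefficient of $(m/r)^2$ in $\psi^2/N^2$, which fixes the second-order bending of light, is $g^2+7g/4$. In a massless scalar-tensor theory it is determined by $\gamma$ \cite{DEF} and equals $2g^2-g/4$. The two agree only for $\gamma^2=1$.

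\subsection{Radiation damping}

We now expand about flat space, using as variables the metric perturbation and the local Lorentz rotation. Moving all nonlinear terms into a source $\Theta_{\mu\nu}$, the field equation of (\ref{action}) reads
\begin{equation}
G^{\rm lin}_{\mu\nu}+\lambda\big(\p_\nu\cT^{\rm lin}_\mu-\eta_{\mu\nu}\p^\rho\cT^{\rm lin}_\rho\big)+c_0\lambda'\p^\rho F^{\rm lin}_{[\rho\mu\nu]}=4\pi g\,\Theta_{\mu\nu},
\label{lin}
\end{equation}
where $c_0$ is a nonzero number that we shall not need. The left side is identically conserved, so $\p^\mu\Theta_{\mu\nu}=0$.

The source need not be symmetric, but its antisymmetric part $\Theta^{\rm A}$ is small. At order 4, $\Theta_{ij}$ consists of $\rho v_iv_j$ and of terms built from two factors of $U$ and two spatial derivatives. All of these are symmetric. The components $\Theta^{\rm A}_{0i}$ are nonlinear and of odd order, so they start at order 5. Hence $\Theta^{\rm A}=\mathcal O(v^5)$.

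For a symmetric conserved source, let $\Box\Psi_{\mu\nu}=-4\pi\Theta_{\mu\nu}$ with retarded boundary conditions. Then (\ref{lin}) is solved by a symmetric gravigauge field with
\begin{equation}
\chi_{\mu\nu}-\eta_{\mu\nu}=2(g\Psi_{\mu\nu}-\gamma\eta_{\mu\nu}\Psi),\qquad\Psi=\Psi^\rho{}_\rho .
\label{linsol}
\end{equation}
Indeed, $F_{[\rho\mu\nu]}=0$ and $\lambda\cT_\mu=-\ve\p_\mu\Psi$ for this field, while $G^{\rm lin}_{\mu\nu}=4\pi g\Theta_{\mu\nu}+\ve(\p_\mu\p_\nu-\eta_{\mu\nu}\Box)\Psi$.

For a general source we decompose by spin at fixed four-momentum $q$ \cite{PvN}. Let $\Theta^{\rm S}$ be the symmetric part and $Y_\nu=q^\mu\Theta^{\rm S}_{\mu\nu}=-q^\mu\Theta^{\rm A}_{\mu\nu}$, so that $q\cdot Y=0$. The tensor $\Theta^{\rm S}_{\mu\nu}-2q_{(\mu}Y_{\nu)}/q^2$ is symmetric and conserved. It carries spins 2 and 0, and (\ref{linsol}) applies to it. The rest of the source has spin 1 and is linear in $\Theta^{\rm A}$. Different spins do not mix, so the source-to-source amplitude is proportional to
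\begin{equation}
\frac{g\,\Theta^{\rm S*}_{\mu\nu}\Theta^{{\rm S}\mu\nu}-\gamma|\Theta|^2}{q^2}
+c_1\frac{\Theta^{\rm A*}_{\mu\nu}\Theta^{{\rm A}\mu\nu}}{q^2}+c_2\frac{Y^*_\mu Y^\mu}{q^4},
\label{amp}
\end{equation}
where $\Theta=\Theta^\mu{}_\mu$. The constants $c_1$ and $c_2$ are finite because $\lambda\lambda'\neq0$.

The mean energy lost by the source is given by the imaginary part of the retarded amplitude. The last two terms of (\ref{amp}) give $\delta(q^2)$ and $\delta'(q^2)$. Their kernels have the same degree of homogeneity in $q$ as the first term, and their sources have order 5 instead of 4. They are therefore suppressed by $v^2$.

At leading order the source is thus symmetric and conserved. The numerator of the first term is $g/2$ times that of GR, plus $\frac12(1-\gamma)|\Theta|^2$. Repeating the GR calculation \cite{Weinberg} gives
\begin{equation}
\frac{dP}{d\Omega}=\frac g{4\pi}\big\langle\dot{\tilde\Theta}^{TT}_{ij}\dot{\tilde\Theta}^{TT}_{ij}\big\rangle+\frac{1-\gamma}{8\pi}\big\langle\dot{\tilde\Theta}^2\big\rangle,\qquad
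\tilde\Theta_{\mu\nu}=\int d^3x\,\Theta_{\mu\nu}(t+\vec\ell\cdot\vec x,\vec x),
\end{equation}
where $\vec\ell$ is the direction of emission.

Conservation gives $\tilde\Theta_{ij}=\frac12\ddot I_{ij}$ at leading order, with $I_{ij}=\sum m_Ax_A^ix_A^j$. It also gives $\tilde\Theta_{00}=\ell_i\ell_j\tilde\Theta_{ij}$ for the time-dependent parts. Hence
\[
\dot{\tilde\Theta}=\tfrac12(\delta_{ij}-\ell_i\ell_j)\dddot I_{ij}.
\]
There is no dipole term. The angular average of this scalar wave is the monopole wave found in Ref.~\cite{GHW}, but the trace-free part of $I_{ij}$ radiates scalar waves as well.

Let $I=I_{ii}$ and $Q_{ij}=I_{ij}-\delta_{ij}I/3$. The angular averages of $(I^{TT}_{ij})^2$ and of $[(\delta_{ij}-\ell_i\ell_j)I_{ij}]^2$ are $\frac25Q_{ij}Q_{ij}$ and $\frac2{15}Q_{ij}Q_{ij}+\frac49I^2$. We conclude that
\begin{equation}
P=\frac{7+5\gamma}{60}\big\langle\dddot Q_{ij}\dddot Q_{ij}\big\rangle+\frac{1-\gamma}{18}\big\langle\dddot I^{\,2}\big\rangle .
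\label{flux}
\end{equation}

On a Kepler orbit with semimajor axis $a$ and eccentricity $e$, $\dddot I=-2\nu M^2\dot r/r^2$. The orbital averages are
\[
\big\langle\dddot I^{\,2}\big\rangle=\frac{2\nu^2M^5e^2(1+e^2/4)}{a^5(1-e^2)^{7/2}},\qquad
\big\langle\dddot Q_{ij}\dddot Q_{ij}\big\rangle=\frac{32\nu^2M^5f(e)}{a^5(1-e^2)^{7/2}},
\]
the second being that of Ref.~\cite{PM}, with $f(e)=1+\frac{73}{24}e^2+\frac{37}{96}e^4$. Energy balance then gives the decay of the orbital period $P_b$:
\begin{equation}
\dot P_b=-\frac{192\pi}5\Big(\frac{2\pi}{P_b}\Big)^{5/3}\frac{m_1m_2}{M^{1/3}}\,
\frac{f(e)}{(1-e^2)^{7/2}}\Big[\frac{7+5\gamma}{12}+\frac{5(1-\gamma)}{288}\,\frac{e^2(1+e^2/4)}{f(e)}\Big].
\label{Pbdot}
\end{equation}

\section{Experimental constraints on GQFT}

The constraints are collected in Table~\ref{tab:bounds}. Light deflection \cite{Lambert} and the Cassini time delay \cite{Bertotti} measure $\gamma-1=\gamma_W+\mathcal O(\gamma_W^2)$, and our results leave these bounds as they were. The bound from $\beta$ changes. By Eq.~(\ref{PPN}), the value $\beta-1=(0.2\pm2.5)\times10^{-5}$ from Mercury ranging \cite{Verma} gives $\gamma_W=(0.8\pm10)\times10^{-5}$. This replaces the value $(2.4\pm30)\times10^{-6}$ obtained from the same datum in Ref.~\cite{CXW}.

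\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
Effect&Quantity&Measured value&GQFT&Constraint on $\gamma_W$\\ \hline
Light deflection&$\gamma-1$&$(-0.8\pm1.2)\times10^{-4}$&$\gamma_W$&$(-0.8\pm1.2)\times10^{-4}$\\
Cassini time delay&$\gamma-1$&$(2.1\pm2.3)\times10^{-5}$&$\gamma_W$&$(2.1\pm2.3)\times10^{-5}$\\
Mercury ranging&$\gamma-1$&$(-0.3\pm2.5)\times10^{-5}$&$\gamma_W$&$(-0.3\pm2.5)\times10^{-5}$\\
Mercury ranging&$\beta-1$&$(0.2\pm2.5)\times10^{-5}$&$\gamma_W/4$&$(0.8\pm10)\times10^{-5}$\\
Double Pulsar&$\dot P_b/\dot P_b^{\rm GR}-1$&$(-3.7\pm6.3)\times10^{-5}$&$-1.022\,\gamma_W$&$(3.6\pm6.2)\times10^{-5}$\\ \hline
Cassini and Double Pulsar&&&&$(2.3\pm2.2)\times10^{-5}$\\ \hline
\end{tabular}
\caption{Constraints on $\gamma_W$. The GQFT predictions are given to first order in $\gamma_W$.}
\label{tab:bounds}
\end{table}

For the Double Pulsar, PSR J0737$-$3039A/B, Kramer et al.\ \cite{Kramer} determine the masses in GR from the periastron advance $\dot\omega$ and from the shape of the Shapiro delay, which gives $\sin i$. With $e=0.087777$, $m_A=1.338185M_\odot$ and $m_B=1.248868M_\odot$, they find that the observed radiative decay is
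\begin{equation}
\dot P_b/\dot P_b^{\rm GR}=0.999963\pm0.000063 .
\label{obs}
\end{equation}

In GQFT the same observables imply different masses, and this shift must be included. By Eq.~(\ref{periastron}), $\dot\omega\propto i_1M^{2/3}$ at fixed $P_b$ and $e$, where $i_1/3=1+\frac7{12}\gamma_W$ to first order. The factor $1+\gamma$ in the Shapiro delay changes its amplitude, which is fitted separately, but not its shape. The mass function then fixes $m_B^3/M^2$. Therefore
\begin{equation}
\delta\ln M=-\frac78\gamma_W,\qquad\delta\ln m_B=-\frac7{12}\gamma_W,\qquad
\delta\ln m_A=-\Big(\frac78+\frac7{24}\frac{m_B}{m_A}\Big)\gamma_W .
\end{equation}
Inserting these shifts in Eq.~(\ref{Pbdot}) gives
\begin{equation}
\frac{\dot P_b}{\dot P_b^{\rm GR}}=1-\Big[\frac34+\frac7{24}\frac{m_B}{m_A}+\frac5{288}\frac{e^2(1+e^2/4)}{f(e)}\Big]\gamma_W=1-1.022\,\gamma_W .
\label{ratio}
\end{equation}
The GR value in (\ref{obs}) already contains the 2PN and spin-orbit parts of $\dot\omega$ and the next correction to $\dot P_b$. Each is below $10^{-4}$ of the leading term. We assume that $\lambda'$ and $\lambda$ are of comparable size, as they are for generic $\alpha_G$ and $\alpha_W$ of order one. GQFT then changes these small terms by a fraction of order $\gamma_W$, which is negligible.

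Equations (\ref{obs}) and (\ref{ratio}) give
\begin{equation}
\gamma_W=(3.6\pm6.2)\times10^{-5}\qquad\text{(Double Pulsar)}.
\end{equation}
To our knowledge this is the first bound on $\gamma_W$ from radiation damping, and the first from strongly self-gravitating bodies. It does not depend on the equation of state except through the small spin-orbit term. It is independent of the Cassini result, and the inverse-variance mean of the two is
\begin{equation}
\gamma_W=(2.3\pm2.2)\times10^{-5}\qquad(1\sigma).
\end{equation}

We have not included the Mercury values in this mean, because they come from a joint ephemeris fit with correlated parameters. Ref.~\cite{Vandeev} obtains a tighter figure for NGR by quoting $\gamma-1=(-1.2\pm1.2)\times10^{-5}$ from the lunar ranging analysis of Ref.~\cite{HM}. We do not use it, since to our knowledge the value reported there is $(-1.2\pm1.2)\times10^{-4}$.

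\section{Concluding remarks}

We have carried the post-Newtonian solution of GQFT, and of generic NGR, from the first order to the second, and have derived the leading radiation damping. For non-spinning compact bodies the single coupling $\gamma_W$ governs all of this dynamics. The second combination, $\gamma_G(\alpha_G+\alpha_W/2)$, drops out. The solution corrects the value of $\beta$ used in the earlier post-Newtonian test of GQFT, and it makes the theory testable with binary pulsars.

The numerical gain in the bound is modest: adding the Double Pulsar reduces the Cassini uncertainty by about 6\%. By Eq.~(\ref{ratio}), the pulsar alone will surpass Cassini once the error in (\ref{obs}) falls by a factor of three.

Our results are formal post-Newtonian expansions of the effective action (\ref{action0}), and they do not address the existence or stability of exact solutions. The scalar part of the power has the sign of $1-\gamma$, and the ghosts of generic NGR are a long-standing and still debated issue \cite{PvN,KN,BBDH}. The effects of the dynamical spin gauge field of the full GQFT also remain to be studied.

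\begin{thebibliography}{99}
\bibitem{Will} C.~M. Will, \emph{Theory and Experiment in Gravitational Physics}, 2nd ed. (Cambridge University Press, 2018).
\bibitem{Kramer} M.~Kramer et al., Phys. Rev. X \textbf{11}, 041050 (2021), arXiv:2112.06795.
\bibitem{Wu16} Y.-L. Wu, Phys. Rev. D \textbf{93}, 024012 (2016).
\bibitem{Wu23} Y.-L. Wu, Sci. China Phys. Mech. Astron. \textbf{66}, 260411 (2023).
\bibitem{Gao24} Y.-K. Gao, D.~Huang, Y.-L. Ma, Y.~Tang, Y.-L. Wu and Y.-F. Zhou, Phys. Rev. D \textbf{109}, 064072 (2024).
\bibitem{CXW} Y.-J. Chen, P.~Xu and Y.-L. Wu, arXiv:2407.09410.
\bibitem{GaoNi} D.~Gao and W.-T. Ni, arXiv:2411.04460.
\bibitem{GHW} Y.-K. Gao, D.~Huang and Y.-L. Wu, Eur. Phys. J. C \textbf{85}, 1159 (2025), arXiv:2506.21225.
\bibitem{XTW} C.~Xu, Y.~Tang and Y.-L. Wu, arXiv:2607.13483.
\bibitem{HS} K.~Hayashi and T.~Shirafuji, Phys. Rev. D \textbf{19}, 3524 (1979).
\bibitem{Vandeev} V.~P. Vandeev, V.~A. Parkhomenko, A.~N. Semenova and M.~A. Matveev, arXiv:2605.05500.
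\bibitem{UH} U.~Ualikhanova and M.~Hohmann, Phys. Rev. D \textbf{100}, 104011 (2019), arXiv:1907.08178.
\bibitem{SK} E.~Sakane and T.~Kawai, arXiv:gr-qc/0209114.
\bibitem{Nashed} G.~G.~L. Nashed, arXiv:2609.22396.
\bibitem{GoRo} W.~D. Goldberger and I.~Z. Rothstein, Phys. Rev. D \textbf{73}, 104029 (2006).
\bibitem{SN} T.~Shirafuji and G.~G.~L. Nashed, Prog. Theor. Phys. \textbf{98}, 1355 (1997).
\bibitem{BL} D.~R. Brill and R.~W. Lindquist, Phys. Rev. \textbf{131}, 471 (1963).
\bibitem{DS85} T.~Damour and G.~Sch\"afer, Gen. Relativ. Gravit. \textbf{17}, 879 (1985).
\bibitem{DEF} T.~Damour and G.~Esposito-Far\`ese, Phys. Rev. D \textbf{53}, 5541 (1996).
\bibitem{BD} A.~Buonanno and T.~Damour, Phys. Rev. D \textbf{59}, 084006 (1999).
\bibitem{DS88} T.~Damour and G.~Sch\"afer, Nuovo Cimento B \textbf{101}, 127 (1988).
\bibitem{PvN} P.~van Nieuwenhuizen, Nucl. Phys. B \textbf{60}, 478 (1973).
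\bibitem{Weinberg} S.~Weinberg, \emph{Gravitation and Cosmology} (Wiley, 1972), Ch.~10.
\bibitem{PM} P.~C. Peters and J.~Mathews, Phys. Rev. \textbf{131}, 435 (1963).
\bibitem{Lambert} S.~B. Lambert and C.~Le Poncin-Lafitte, Astron. Astrophys. \textbf{529}, A70 (2011).
\bibitem{Bertotti} B.~Bertotti, L.~Iess and P.~Tortora, Nature \textbf{425}, 374 (2003).
\bibitem{Verma} A.~K. Verma, A.~Fienga, J.~Laskar, H.~Manche and M.~Gastineau, Astron. Astrophys. \textbf{561}, A115 (2014).
\bibitem{HM} F.~Hofmann and J.~M\"uller, Class. Quantum Grav. \textbf{35}, 035015 (2018).
\bibitem{KN} R.~Kuhfuss and J.~Nitsch, Gen. Relativ. Gravit. \textbf{18}, 1207 (1986).
\bibitem{BBDH} S.~Bahamonde, D.~Blixt, K.~F. Dialektopoulos and A.~Hell, arXiv:2404.02972.
\end{thebibliography}

\end{document}
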